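\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Open problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\hs}{\widehat{\sigma}}
\newcommand{\pa}{\mathrm{pa}}
\newcommand{\De}{\mathrm{Desc}}
\newcommand{\Ind}[1]{\mathbf{1}\{#1\}}

\title{History estimation in preferential attachment graphs:\\ Optimal risk and a phase transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

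\begin{abstract}
We determine how well the arrival times of the vertices can be estimated from an unlabeled preferential attachment graph, for every number $m\ge1$ of edges per vertex and every power-law exponent $\tau>2$. We find the order of the optimal risk for every weight exponent $\alpha>0$; it was previously known for the Barab\'asi--Albert tree with $\alpha\le5/4$. There is a phase transition at $\tau=2+1/(2m-1)$. Above it, all arrival times can be estimated with bounded expected relative error. Below it, the expected error of any estimator on the early vertices grows polynomially in the size $n$ of the graph. The Barab\'asi--Albert tree is critical, with optimal risk of order $n^{2-\alpha}$, $(\log n)^3$ and $\log n$ for $\alpha<2$, $\alpha=2$ and $\alpha>2$, respectively. In every regime the optimal order is attained by a local rule that multiplies two degrees. We also identify, up to its boundary, the region of attainable tail exponents for underestimation and overestimation.
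\end{abstract}

\section{Introduction and main results}

A growing network is often observed only once, with no record of when its vertices arrived. Network archaeology studies how much of that record can be recovered. The best understood task is to locate the first vertex, for which the optimal size of a confidence set has been studied in uniform attachment trees \cite{BDL,ABF}, in the Barab\'asi--Albert tree \cite{BDL,CCL}, and in preferential attachment graphs \cite{BH}. The larger task of ordering all vertices was posed for preferential attachment in \cite{MSGS,SMGS,Young}. Crane and Xu \cite{CX} showed how to sample the history of a tree from its posterior distribution.

Briend, Giraud, Lugosi and Sulem \cite{BGLS} proposed to measure an estimated ordering $\hs$ by the risk
\begin{equation}\label{eq:risk}
R_\alpha(\hs):=\E\bigg[\sum_{v=1}^n\frac{|\hs(v)-v|}{v^\alpha}\bigg],\qquad\alpha>0,
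\end{equation}
where vertices are named by their arrival times. For the uniform random recursive tree, B\"aumler, Briend and Jorritsma \cite{BBJ} found the optimal order of this risk for all $\alpha$: it is $n^{2-\alpha}$ for $\alpha<2$, $\log n$ for $\alpha=2$, and constant for $\alpha>2$. Their proof rests on tail bounds for $\hs(v)/v$, which also exhibit a tradeoff between underestimation and overestimation. Much less is known under preferential attachment. For the Barab\'asi--Albert tree, \cite{BGLS} gives a lower bound of order $n^{2-\alpha}\vee1$ and, through the Jordan ordering, an upper bound of order $n^{2-\alpha}+n^{3/4}$. These differ by a power of $n$ when $\alpha>5/4$. We know of no results on the optimal risk for other degree exponents or for graphs with cycles.

\medskip\noindent\textbf{Our contribution.\ }We treat all affine preferential attachment graphs. The answers depend on the number $m$ of edges per vertex and the degree exponent $\tau$ only through
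\[
\kappa:=m\,\frac{\tau-2}{\tau-1}.
\]
\begin{itemize}[itemsep=0pt,leftmargin=*]
\item[-] \emph{Optimal risk.} Theorem \ref{thm:risk} gives the order of the optimal risk for all $m$, $\tau$ and $\alpha$. The behavior found for uniform attachment persists if and only if $\kappa>1/2$. For $\kappa<1/2$ the risk is at least of order $n^{1-2\kappa}$, however large $\alpha$ is. The Barab\'asi--Albert tree has $\kappa=1/2$, and neither bound of \cite{BGLS} is sharp there for $\alpha\ge2$.
\item[-] \emph{Optimal tails.} Theorem \ref{thm:tails} shows that underestimation and overestimation by a factor $S$ can have probabilities $O(S^{-a})$ and $O(S^{-b})$ if $1/(a\vee1)+1/b>1/\kappa$, and cannot if the reverse strict inequality holds. In particular, for $\kappa<1$ there is a limit on the overestimation exponent that no concession on underestimation can remove.
\end{itemize}

\subsection{The model: preferential attachment graphs}

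Fix an integer $m\ge1$ and a real $\delta>-m$. The multigraph $G_2$ has vertices $1$ and $2$, joined by $m$ edges. For $t\ge3$, vertex $t$ arrives and sends $m$ edges, one at a time, to $[t-1]$. Each edge chooses its endpoint with probability proportional to the current degree plus $\delta$, and degrees are updated after every edge. This defines $G_n$; see \cite{BBCS,GS}. The limiting degree distribution is a power law with exponent $\tau=3+\delta/m$. The Barab\'asi--Albert tree is the case $m=1$, $\delta=0$. We set
\[
\omega:=m+\delta,\qquad\chi:=\frac{m}{2m+\delta},\qquad\beta:=1-\chi,\qquad\text{so that}\qquad\kappa=m\beta=\chi\omega,\qquad\kappa+\chi\ge1.
\]
The $m$ endpoints chosen by $t$ are its \emph{parents}, and $t$ is their \emph{child}; all $m$ parents of vertex $2$ equal $1$. We write $\pa(t)$ for the largest parent of $t$, and set $\pa(1)=1$. Directed paths go from children to parents. The degree of $v$ in $G_n$ is $D(v)$.

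\medskip\noindent\textbf{History estimation.\ }An \emph{estimator} assigns to an undirected multigraph on $[n]$ a possibly random bijection $\hs:[n]\to[n]$. It must be \emph{label-invariant}: for every permutation $\pi$, the rank of $\pi(u)$ in the graph relabeled by $\pi$ has the same law as the rank of $u$ in the original graph. Let $R^*_\alpha$ be the infimum of \eqref{eq:risk} over all estimators applied to $G_n$. As in \cite{BBJ}, the estimate need not be a possible history of the graph. Remark \ref{rem:recursive} shows that for trees this extra requirement, which appears in \cite{BGLS}, does not change the order of $R^*_\alpha$.

Constants $c,C>0$ may change from line to line. They depend on $m,\delta$ and fixed parameters such as $\alpha$, but never on $n$ or on vertices. We write $f\asymp g$ if $cg\le f\le Cg$, and $[s]=\{1,\dots,\lfloor s\rfloor\}$.

\subsection{Two-degree centralities}

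Throughout, the neighbors of a vertex are listed with multiplicity.

\begin{definition}[Two-degree ordering]
Let $D^*(v)$ be the maximum of $D(v)$ and the $m$-th largest degree among the neighbors of $v$. For $\gamma>0$, the ordering $\hs_\gamma$ ranks the vertices by decreasing $D(v)D^*(v)^\gamma$, with uniformly random tie-breaking.
\end{definition}

This ordering can be computed in time $O(n\log n)$. The factor $D^*(v)$ stands in for the degree of the youngest parent of $v$. The idea of combining a vertex with its estimated parent underlies the Jordan-2 centrality of \cite{BBJ}, and products of adjacent degrees were used by Contat et al.\ \cite{CCL} to find the root of the Barab\'asi--Albert tree. For the tail bounds we look further into the graph.

\begin{definition}[Iterated ordering]
Fix $k\ge1$. A vertex set $B$ is \emph{tight} if it spans exactly $m(|B|-1)$ edges. Let $D_0(v)$ be the largest degree $D(w)$ of a vertex $w$ that lies with $v$ in a tight set of size at most $k$. Let $D_{j+1}(v)$ be the maximum of $D_j(v)$ and the $m$-th largest value of $D_j$ among the neighbors of $v$. The ordering $\hs_{\gamma,k}$ ranks the vertices by decreasing $D(v)D_k(v)^\gamma$, with uniformly random tie-breaking.
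\end{definition}

Singletons are tight, so $D\le D_0\le D_1\le\cdots$, and $\hs_{\gamma,1}=\hs_\gamma$. For fixed $k$, this ordering is computable in polynomial time.

\subsection{Main results}

\begin{theorem}[Optimal risk]\label{thm:risk}
Let $m\ge1$, $\delta>-m$, $\alpha>0$, and put $\alpha_c:=\min(2,1+2\kappa)$. For $n\ge6$, the order of $R^*_\alpha$ is
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccc}
&\quad\alpha<\alpha_c\quad&\quad\alpha=\alpha_c\quad&\quad\alpha>\alpha_c\quad\\\hline
\kappa>1/2&n^{2-\alpha}&\log n&1\\
\kappa=1/2&n^{2-\alpha}&(\log n)^3&\log n\\
\kappa<1/2&n^{2-\alpha}&n^{1-2\kappa}\log n&n^{1-2\kappa}
\end{array}
\]
In each case this order is attained by $\hs_\gamma$ for a suitable $\gamma$. There is also a single estimator, depending on neither $\alpha$ nor $\delta$, that attains it in all cases.
\end{theorem}

The condition $\kappa>1/2$ is equivalent to $\tau>2+1/(2m-1)$. For trees, the transition therefore occurs where the degree variance becomes infinite. We next describe the tails.

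\begin{theorem}[Optimal tails]\label{thm:tails}
Let $a,b>0$, and consider the bounds
\begin{equation}\label{eq:tails}
\p\big(\hs(v)\le v/S\big)\le CS^{-a},\qquad\p\big(\hs(v)\ge Sv\big)\le CS^{-b},\qquad n\ge3,\ v\in[n],\ S\ge1.
\end{equation}
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item If $\frac1{a\vee1}+\frac1b>\frac1\kappa$, then $\hs=\hs_{\gamma,k}$ satisfies \eqref{eq:tails} for some $\gamma$, $k$ and $C$.
\item If $\frac1{a\vee1}+\frac1b<\frac1\kappa$, then no estimator satisfies \eqref{eq:tails} for any $C$.
\end{enumerate}
\end{theorem}

Thus the tradeoff that \cite[Open problem 1.8]{BBJ} asks about is unavoidable under preferential attachment. The supremum of the attainable $b$ is $\kappa/(1-\kappa)$ if $\kappa<1$, and is infinite otherwise. For the Barab\'asi--Albert tree it equals $1$, which for $v=1$ agrees with the root-finding exponent of \cite{BDL,CCL}.

\begin{corollary}[Moments of the relative error]\label{cor:moments}
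Let $p>0$. There is an estimator with $\sup_{n,v}\E[(\hs(v)/v)^p]<\infty$ if and only if $\kappa>p/(p+1)$. For trees, this holds if and only if the limiting degree distribution has a finite moment of order $p+1$.
\end{corollary}

\noindent\textbf{Heuristics and comparison.\ }Consider the vertices that arrive in $(s,Ls]$, have all their parents in $[s]$, and have no child by time $Ls$. Each vertex of $(s,Ls]$ belongs to this class with the same probability, of order $L^{-\kappa}$. The class has about $sL^{1-\kappa}$ members, and nothing in the graph indicates their order. A vertex born near time $s$ is therefore overestimated by a factor $L^{1-\kappa}$ with probability of order $L^{-\kappa}$. Each dyadic scale $L$ contributes $L^{1-2\kappa}$ to its expected relative error, which explains the threshold. At $\kappa=1/2$ all scales $L$ contribute equally, giving one logarithm. At $\alpha=2$ so do all scales $s$, giving a second. The third appears because logarithmically many classes compete for the same ranks.

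A single degree does not suffice. With probability of order $n^{-\kappa}$, vertex $3$ receives no child. It is then tied for last place in the degree ordering and, for $m=1$, in the Jordan ordering. Both therefore have risk at least of order $n^{1-\kappa}$ for every $\alpha$. This is $\sqrt n$ in the Barab\'asi--Albert tree.

\subsection{Further directions}

We do not determine the constants in Theorem \ref{thm:risk}, or the boundary case in Theorem \ref{thm:tails}. Our lower bounds use the fact that the probability of a history depends only on the final degrees, which is special to affine rules.

\begin{problem}
Find the optimal risk for nonlinear attachment rules, such as those studied numerically in \cite{Young}.
\end{problem}

\noindent\textbf{Organisation.\ }Section \ref{sec:risk} introduces our two main tools and proves the upper bounds of Theorem \ref{thm:risk}. Section \ref{sec:tails} proves Theorem \ref{thm:tails}(i). All lower bounds, and Corollary \ref{cor:moments}, are proved in Section \ref{sec:lower}. The proofs of three technical lemmas are in Appendix \ref{sec:app}.

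\section{Performance of the two-degree ordering}\label{sec:risk}

We prove the following pointwise bounds.

\begin{proposition}[Expected ranks]\label{prop:rank}
For all $n\ge3$ and $v\in[n]$,
\[
\E[\hs_\gamma(v)]\le C\cdot\begin{cases}
v,&\text{(a) if }\kappa>1/2,\ \gamma=1,\\
v\log^2(en/v),&\text{(b) if }\kappa=1/2,\ \gamma=1,\\
v^{(1+\gamma)/2}\log n,&\text{(c) if }\kappa=1/2,\ 1<\gamma<2,\\
v\,(n/v)^{1-2\kappa},&\text{(d) if }\kappa<1/2,\ \kappa/(1-\kappa)<\gamma<1.
\end{cases}
\]
\end{proposition}

\noindent\textbf{Outline.\ }As in \cite{BBJ}, we separate the centrality of $v$ from the number of vertices above a given level. For $\kappa\le1/2$, the expected rank comes from rare events, and we need the expected number of competitors of $v$ \emph{on} those events, up to a constant factor. We condition on the few edges that join $v$ and a competitor to their parents. A correlation inequality then replaces the degrees by independent variables at the cost of a factor $2$.

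\subsection{Prescribed edges and degrees}

The $i$-th edge of vertex $t\ge3$ is called the \emph{slot} $e=(t,i)$. We order slots lexicographically, put $t_e=t$, and write $z_e$ for the chosen parent. The normalizing constant at slot $e$ is
$\Lambda_e=(2m+\delta)(t-1)-2m+i-1$. With $(x)_j=x(x+1)\cdots(x+j-1)$, an outcome $(z_e)_e$ has probability
\begin{equation}\label{eq:outcome}
\prod_{u=1}^n(\omega)_{D(u)-m}\Big/\prod_e\Lambda_e.
\end{equation}
A \emph{pattern} $H$ prescribes targets $z_e<t_e$ for some set of slots; the other slots are \emph{free}. We identify $H$ with the event that these targets are chosen, and write $\p_H,\E_H$ for conditioning on it. Let $h_u$ be the number of slots of $H$ with target $u$.

\begin{lemma}[Conditioning on a pattern]\label{lem:pattern}
Fix $h$. Uniformly over patterns $H$ with at most $h$ slots:
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item $\p(H)\asymp\prod_{e\in H}z_e^{-\chi}t_e^{-\beta}$.
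\item Under $\p_H$, given the earlier slots, a free slot $e$ chooses $u<t_e$ with probability $(\omega+h_u+d)/\Lambda^H_e$. Here $d$ is the number of earlier free slots that chose $u$, and $\Lambda_e^H\in[\Lambda_e,\Lambda_e+h]$ is deterministic.
\end{enumerate}
\end{lemma}

Part (i) is known \cite{GS}, and for a single edge a description like (ii) is used in \cite{PRR}. We include a short proof of both. Put $K(u,z):=z^{\kappa-1}u^{-\kappa}$. The sum of $\prod_{i\le m}z_i^{-\chi}u^{-\beta}$ over $m$-tuples with maximum $z$ is of order $z^{-\chi}z^{\beta(m-1)}u^{-\kappa}=K(u,z)$. Hence, for fixed $j$, distinct $u_1,\dots,u_j\ge2$ and $z_i<u_i$,
\begin{equation}\label{eq:kernel}
\p\big(\pa(u_i)=z_i\text{ for all }i\le j\big)\asymp\prod_{i\le j}K(u_i,z_i).
\end{equation}

Since $D(u)$ is typically of order $(n/u)^\chi$, we define the \emph{apparent arrival time}
\[
\xi_u:=nD(u)^{-1/\chi}\in(0,n],\qquad\xi:=(\xi_u)_{u\in[n]}.
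\]

\begin{lemma}[Decoupling]\label{lem:decouple}
Fix $h$ and $p>0$. There is $C_0\ge1$ such that the following holds for all $n\ge3$ and all patterns $H$ with at most $h$ slots. Choose $\kappa_u\in\{\kappa,1\}$ with $\kappa_u=\kappa$ whenever $h_u=0$. Let $U_1,\dots,U_n$ be independent and uniform on $(0,1)$, and set
\[
\xi_u^-:=uU_u^{1/p}/C_0,\qquad\xi^+_u:=\min\big(n,\,C_0uU_u^{-1/\kappa_u}\big).
\]
If $f\ge0$ is non-increasing and $g\ge0$ is non-decreasing in every coordinate, then
\[
\E_H[f(\xi)g(\xi)]\le2\,\E[f(\xi^-)]\,\E[g(\xi^+)].
\]
\end{lemma}

In particular, for every $p>0$, $B\subseteq[n]$ and $y>0$,
\begin{equation}\label{eq:marginals}
\E_H[\xi_u^{-p}]\le Cu^{-p},\qquad\p_H(\xi_w\ge y\text{ for all }w\in B)\le2\prod_{w\in B}(C_0w/y)^\kappa.
\end{equation}

\subsection{The centrality of a fixed vertex}

For the rest of this section, fix one of the cases (a)--(d) and a vertex $v$, and put $v':=v\vee3$. Let
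\[
\xi_u^*:=nD^*(u)^{-1/\chi},\qquad\Pi(u):=\xi_u(\xi_u^*)^\gamma,
\]
so that $\hs_\gamma$ ranks by increasing $\Pi$. We fix an exponent $q$: any $q\in(1/2,\kappa\wedge1)$ in case (a), $q=1/2$ in cases (b) and (c), and $q=\kappa/\gamma\in(\kappa,1-\kappa)$ in case (d). In all cases $q<1$ and $q\gamma<1$. We use Lemma \ref{lem:decouple} with $h=m+1$ and $p=6$.

Let $\mathcal H$ be the family of patterns that consist of one slot of vertex $v'$, so that $\sum_{H\in\mathcal H}\p(H)=m$. For $H\in\mathcal H$ with target $z$, define $\xi^+$ using $\kappa_z=1$ and $\kappa_u=\kappa$ for $u\ne z$, and let
\[
g_H(x):=\begin{cases}x_vx_z^\gamma,&v\ge3,\\(x_1\vee x_2)(x_1\wedge x_2)^\gamma,&v\le2.\end{cases}
\]
This function is non-decreasing.

\begin{lemma}\label{lem:local}
In every outcome, some $H\in\mathcal H$ occurs for which $\Pi(v)\le g_H(\xi)$. Moreover, for all $H\in\mathcal H$,
\[
\E\big[g_H(\xi^+)^q\big]\le Cv^{q\gamma}M,\qquad\text{where}\qquad M:=v^q+v^\kappa\int_v^ny^{q-\kappa-1}\,\mathrm dy.
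\]
\end{lemma}
\begin{proof}
For $v\ge3$, a parent $z$ of smallest degree satisfies $D(z)\le D^*(v)$. For $v\le2$, we have $D^*(v)\ge D(1)\vee D(2)$. This proves the first claim.

If $v\ge3$, integrating the tails gives $\E[(\xi_v^+)^q]\le CM$ and, since $q\gamma<1$, $\E[(\xi_z^+)^{q\gamma}]\le Cz^{q\gamma}\le Cv^{q\gamma}$. The bound follows by independence. If $v\le2$, then $z\in\{1,2\}$ and $g_H(x)\le(1+x_{3-z})(1+x_z)^{\gamma\vee1}$. The same computation applies because $q(\gamma\vee1)<1$.
\end{proof}

\subsection{Counting competitors}

For $z<u$ and $y>0$, define the non-increasing function
\[
f_{u,z,y}(x):=\Ind{x_ux_z^\gamma\le y}+\Ind{x_u^{1+\gamma}\le y}.
\]

\begin{lemma}\label{lem:global}
In every outcome,
\begin{equation}\label{eq:count}
\hs_\gamma(v)\le v'+(m+1)\sum_{v'<u\le n}f_{u,\pa(u),\Pi(v)}(\xi).
\end{equation}
Moreover, for all $y>0$,
\begin{equation}\label{eq:sigma}
\sum_{v<u\le n}\sum_{z<u}K(u,z)\,\E[f_{u,z,y}(\xi^-)]\le CAy^q,
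\end{equation}
where $A:=1$ in case (c) and $A:=\sum_{v<u\le n}u^{-q(1+\gamma)}$ otherwise.
\end{lemma}
\begin{proof}
Let $u>v'$ satisfy $\Pi(u)\le\Pi(v)$. Apart from $\pa(u)$ and the children of $u$, the list of neighbors of $u$ has at most $m-1$ entries. Thus $\xi^*_u\ge\xi_w$, where $w$ minimizes $\xi$ among $u$, $\pa(u)$ and the children of $u$. If $w=\pa(u)$, then $\xi_u\xi_{\pa(u)}^\gamma\le\Pi(v)$. Otherwise $w\ge u$ and $\xi_w^{1+\gamma}\le\xi_u\xi_w^\gamma\le\Pi(v)$. A given $w$ arises in this second way from at most $m+1$ vertices $u$. This proves \eqref{eq:count}.

Since $2(1+\gamma)<6=p$ and $z<u$, Markov's inequality for second negative moments gives
\[
\E[f_{u,z,y}(\xi^-)]\le C\min\big(1,y/(uz^\gamma)\big)^2.
\]
For $0<r<2s$ and $x>0$, splitting the sum at $j=x^{1/s}$ shows that
\begin{equation}\label{eq:elementary}
\sum_{j\ge1}j^{r-1}\min(1,x/j^s)^2\le Cx^{r/s}.
\end{equation}
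In cases (a), (b) and (d) we have $q\gamma\le\kappa$, so $K(u,z)\le z^{q\gamma-1}u^{-q\gamma}$. By \eqref{eq:elementary} with $r=q\gamma$, $s=\gamma$ and $x=y/u$, the sum over $z$ in \eqref{eq:sigma} is at most $Cy^qu^{-q(1+\gamma)}$. In case (c) we have $K(u,z)=(uz)^{-1/2}$ and sum over $u$ first, with $r=1/2$, $s=1$ and $x=y/z^\gamma$. This gives $Cy^{1/2}z^{-(1+\gamma)/2}$, which is summable in $z$.
\end{proof}

\subsection{Proof of the upper bounds in Theorem \ref{thm:risk}}

\begin{proof}[Proof of Proposition \ref{prop:rank}]
Take $H$ as in Lemma \ref{lem:local} and $j\in\mathbb Z$ with $2^j\le g_H(\xi)<2^{j+1}$. Then \eqref{eq:count} gives
\[
\hs_\gamma(v)\le v'+(m+1)\sum_{H\in\mathcal H}\sum_{j\in\mathbb Z}\sum_{u>v'}\mathbf 1_H\,f_{u,\pa(u),2^{j+1}}(\xi)\,\Ind{g_H(\xi)\ge2^j}.
\]
In each term, we decompose according to the pattern $H'$ formed by the $m$ slots of $u$. It has no slot in common with $H$, so $\p(H\cap H')\le C\p(H)\p(H')$ by Lemma \ref{lem:pattern}. We apply Lemma \ref{lem:decouple} to the combined pattern, and sum over $H'$ using \eqref{eq:kernel}. The term has expectation at most
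\[
C\,\p(H)\,\p\big(g_H(\xi^+)\ge2^j\big)\sum_{z<u}K(u,z)\,\E[f_{u,z,2^{j+1}}(\xi^-)].
\]
By \eqref{eq:sigma} and Lemma \ref{lem:local},
\[
\E[\hs_\gamma(v)]\le v'+CA\max_{H\in\mathcal H}\sum_{j\in\mathbb Z}2^{jq}\,\p\big(g_H(\xi^+)\ge2^j\big)\le Cv+CAv^{q\gamma}M.
\]
Up to constant factors, the pair $(A,M)$ is bounded by
\[
\begin{array}{ll}
\text{(a)}\ \ (v^{1-2q},\ v^q),&\text{(b)}\ \ \big(\log(en/v),\ v^{1/2}\log(en/v)\big),\\[2pt]
\text{(c)}\ \ \big(1,\ v^{1/2}\log(en/v)\big),\qquad&\text{(d)}\ \ (n^{1-q-\kappa},\ v^\kappa n^{q-\kappa}).
\end{array}
\]
Substituting these gives the four bounds.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{thm:risk}]
We have $R_\alpha(\hs)\le\sum_vv^{-\alpha}(\E[\hs(v)]+v)$. Summing (a) gives the first row of the table, and summing (d) gives the third. For $\kappa=1/2$ we use (b) if $\alpha\le2$, and (c) with $\gamma<2\alpha-3$ if $\alpha>2$.

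In each case $\gamma$ can be taken rational. Enumerate the positive rationals as $\gamma_1,\gamma_2,\dots$, and let $\hs_*$ rank the vertices by increasing $r(v):=\min_j2^j\hs_{\gamma_j}(v)$, with random tie-breaking. At most $\sum_j2^{-j}x=x$ vertices have $r(v)\le x$. Hence $\hs_*(v)\le2^j\hs_{\gamma_j}(v)$ for all $j$ and $v$, and $\hs_*$ attains every entry of the table.
\end{proof}

\section{Performance of the iterated ordering}\label{sec:tails}

We prove Theorem \ref{thm:tails}(i). By increasing $a$, we may assume that $a>1$ and $1/a+1/b>1/\kappa$. Then there is $\theta\in(0,1)$ with $b\theta<\kappa$ and $a(1-\theta)<\kappa$. In particular $1-\theta<\kappa\wedge1$. We can therefore choose $\kappa_1<\kappa$, $\kappa_2<\kappa\wedge1$ and $\eta\in(0,1/2)$, and then an integer $k$, such that
\begin{equation}\label{eq:choices}
\kappa(1-2\eta)>b\theta,\qquad\kappa_1(1-2\eta)>a(1-\theta),\qquad\kappa_2(1-\eta)>1-\theta,\qquad k\kappa\eta>b.
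\end{equation}
Let $\gamma:=(1-\theta)/\theta$. In this section we put
\[
\xi_v^*:=nD_k(v)^{-1/\chi},\qquad\Psi(v):=\xi_v^\theta(\xi_v^*)^{1-\theta},
\]
so that $\hs:=\hs_{\gamma,k}$ ranks by increasing $\Psi$. Bounded $n$ only affects the constant in \eqref{eq:tails}, so we assume $n\ge k$. We write $v_j:=\pa^j(v)$, and $\De(z)$ for the set of vertices with a directed path to $z$, including $z$.

\medskip\noindent\textbf{Outline.\ }The variable $\xi_v^*$ is much larger than $v$ only if $k$ different vertices have small degrees. It is much smaller than $v$ essentially only if the ancestor $v_{2k}$ is. These facts give the tails of $\Psi(v)$. To pass to ranks, we show that the number of vertices with $\Psi\le y$ is of order $y$, with all moments. That step uses $a>1$.

\subsection{The centrality of a fixed vertex}

\begin{lemma}[Deterministic bounds]\label{lem:det}
For every $v\in[n]$:
\begin{enumerate}[label=(\roman*),itemsep=0pt]
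\item $D_k(v)\le\max\{D(w):w\in\De(v_{2k})\}$.
\item $D(w)\le D_k(v)$ holds for all $w\in[k]$, or for all $w$ on some directed path of $k$ vertices that starts at $v$ and avoids vertex $1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $x$ be the maximum on the right. If $v_k=1$, then $x$ is the maximum degree and there is nothing to prove, so assume $v_k\ge2$.

We first show that $D_0(u)\le x$ for $u\in\De(v_k)$. Let $B\ni u$ be tight with $|B|\le k$, and let $o=\min B$. Every edge inside $B$ is sent by a vertex of $B\setminus\{o\}$. By tightness, all parents of these vertices lie in $B$, and so $B\subseteq\De(o)$. Follow a directed path from $u$ to $v_k$ and then along $v_{k+1},\dots,v_{2k}$. It cannot leave $B$ before visiting $o$. It has at least $k+1$ vertices or ends at $1$, so it does visit $o$. Hence $B\subseteq\De(v_{2k})$, as required.

For $u\in\De(v_k)$, let $\ell(u)$ be the length of the longest directed path from $u$ to $v_k$. We claim that $D_j(u)\le x$ whenever $\ell(u)\ge j$. The case $j=0$ was just proved. If $\ell(u)\ge j+1$, then $u$, all its children and at least one parent lie in $\De(v_k)$ and have $\ell\ge j$. By induction, at most $m-1$ neighbors of $u$ have $D_j>x$, so $D_{j+1}(u)\le x$. Since $\ell(v)\ge k$, part (i) follows.

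(ii) Now let $x=D_k(v)$. If $u\ge2$ and $D_{j+1}(u)\le x$, then some parent of $u$ has $D_j\le x$. So there is a directed path $v=w_0,w_1,\dots$ with $D_{k-i}(w_i)\le x$, which continues until $i=k$ or $w_i=1$. If it avoids $1$, we are done. Otherwise $D_0(1)\le x$, and we use that $[k]$ is tight.
\end{proof}

\begin{lemma}[Degrees of descendants]\label{lem:desc}
Fix $h$ and $p>0$. For every pattern $H$ with at most $h$ slots and every $z\in[n]$, we have $\E_H\big[\max_{w\in\De(z)}\xi_w^{-p}\big]\le Cz^{-p}$.
\end{lemma}

We prove this in Appendix \ref{sec:app}. The next lemma controls the ancestor $v_{2k}$.

\begin{lemma}[Old ancestors]\label{lem:anc}
For $s>0$, we have $\p(v_{2k}\le s)\le C(s/v)^{\kappa_1}$. For $0<s\le t$ and every integer $p\ge1$, the count $L(s,t):=|\{u\le t\wedge n:u_{2k}\le s\}|$ satisfies $\|L(s,t)\|_p\le C_p\,t(s/t)^{\kappa_2}$.
\end{lemma}
\begin{proof}
We may assume $s\ge1$. Give a decreasing sequence $w_0>\dots>w_j$ the weight $\prod_iK(w_{i-1},w_i)$, equal to $1$ if $j=0$. For $0<\lambda<\kappa$ we have $K(u,z)\le z^{\lambda-1}u^{-\lambda}$ for $z<u$, and $\sum_{w<u}K(u,w)w^{-\lambda}\le Cu^{-\lambda}$. By induction on $j$, the sequences from $u$ to $z<u$ with at most $2k$ steps have total weight at most
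\begin{equation}\label{eq:paths}
Cz^{\lambda-1}u^{-\lambda}.
\end{equation}
For $s<v$, the first claim follows from \eqref{eq:kernel} by taking $\lambda=\kappa_1$ and summing over $z\le s$. For $s\ge v$ it is trivial.

The variable $L(s,t)^p$ counts $p$-tuples $(u^1,\dots,u^p)$. Given such a tuple, let $\Gamma_i$ be the path that starts at $u^i$, follows $\pa$, and stops on its first visit to $F_i:=[s]\cup\Gamma_1\cup\dots\cup\Gamma_{i-1}$. Each path has at most $2k$ steps, and all steps are taken from distinct vertices. By \eqref{eq:kernel}, a given system of paths occurs with probability at most $C$ times the product of their weights. By \eqref{eq:paths} with $\lambda=\kappa_2<1$, the sequences from $[t]$ to a given $z\le t$ have total weight at most $C(t/z)^{1-\kappa_2}$, including the trivial one. So, whatever the earlier paths are, the possible $\Gamma_i$ have total weight at most
\[
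C\sum_{z\in F_i}(t/z)^{1-\kappa_2}\le Ct^{1-\kappa_2}\big(s^{\kappa_2}+p(2k+1)\big)\le C_p\,t(s/t)^{\kappa_2}.
\]
Summing over $\Gamma_p,\dots,\Gamma_1$ in turn proves the second claim.
\end{proof}

\begin{lemma}\label{lem:psi}
The variable $Z_v:=v^\theta v_{2k}^{1-\theta}/\Psi(v)$ satisfies $\|Z_v\|_p\le C_p$ for all $p\ge1$. For $S\ge1$,
\[
\p\big(\Psi(v)\le S^{\eta-1}v\big)\le CS^{-a},\qquad\p\big(\Psi(v)>S^{1-\eta}v\big)\le CS^{-b}.
\]
\end{lemma}
\begin{proof}
We have $Z_v\le v/\xi_v+v_{2k}/\xi_v^*$. The first term has bounded moments by \eqref{eq:marginals}. Revealing the slots of $v_0,\dots,v_{2k-1}$ partitions the outcomes into patterns of at most $2km$ slots, each of which determines $v_{2k}$. On each pattern, Lemmas \ref{lem:det}(i) and \ref{lem:desc} bound the moments of the second term.

If $\Psi(v)\le S^{\eta-1}v$, then $Z_v\ge S^\eta$ or $v_{2k}\le S^{-(1-2\eta)/(1-\theta)}v$. The first tail bound follows from the moment bound, Lemma \ref{lem:anc} and \eqref{eq:choices}.

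If $\Psi(v)>S^{1-\eta}v$, then $\xi_v\ge S^{(1-2\eta)/\theta}v$ or $\xi_v^*\ge S^\eta v$. The first event has probability at most $CS^{-b}$ by \eqref{eq:marginals} and \eqref{eq:choices}. On the second, Lemma \ref{lem:det}(ii) gives $\xi_w\ge S^\eta v$ for all $w$ in $[k]$, or for all $w$ on a directed path of $k$ vertices from $v$ that avoids $1$. Each such path is described by a pattern of $k-1$ slots, and the probabilities of these patterns sum to at most $m^{k-1}$. All vertices involved are at most $kv$. By \eqref{eq:marginals}, the second event has probability at most $CS^{-k\kappa\eta}\le CS^{-b}$.
\end{proof}

\subsection{The number of vertices with large centrality}

\begin{lemma}\label{lem:N}
Let $N(y):=|\{u\in[n]:\Psi(u)\le y\}|$. For $y\ge1$ and integers $p\ge1$, we have $\|N(y)\|_p\le C_py$. There is $c>0$ such that $\p(N(y)\le cy)\le Ce^{-cy}$ for $1\le y\le n$.
\end{lemma}
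\begin{proof}
Vertices $u\le y$ contribute at most $y$ to $N(y)$. Let $j\ge0$ and $u\in(2^jy,2^{j+1}y]$. If $\Psi(u)\le y$, then
\[
Z_u\ge2^{\eta j}\qquad\text{or}\qquad u_{2k}\le s_j:=2^jy\cdot2^{-j(1-\eta)/(1-\theta)}.
\]
By Lemma \ref{lem:psi}, $\p(Z_u\ge2^{\eta j})^{1/p}\le C4^{-j}$. So the number of $u$ of the first kind has $L^p$ norm at most $C2^{-j}y$, by Minkowski's inequality. The number of the second kind is at most $L(s_j,2^{j+1}y)$. By Lemma \ref{lem:anc}, its norm is at most $Cy\,2^{j(1-\kappa_2(1-\eta)/(1-\theta))}$. Both bounds are summable in $j$ by \eqref{eq:choices}.

For the second claim, note that $\Psi(u)\le\xi_u$. Apply Lemma \ref{lem:decouple} to the empty pattern. There is $c_1\in(0,1)$ such that $\p(\xi_u^+\le y)\ge1/2$ for all $u\le J:=\lfloor c_1y\rfloor$. The indicator of $\{|\{u\le J:\xi_u\le y\}|\le J/4\}$ is non-decreasing in $\xi$. Therefore
\[
\p(N(y)\le J/4)\le2\,\p(\mathrm{Bin}(J,1/2)\le J/4)\le2e^{-J/8}.\qedhere
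\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:tails}(i)}

\begin{proof}
Let $y=S^{1-\eta}v$. If $\Psi(v)\le y$, then $\hs(v)\le N(y)$. By Lemmas \ref{lem:psi} and \ref{lem:N} with $p\ge b/\eta$,
\[
\p(\hs(v)\ge Sv)\le\p(\Psi(v)>y)+\p(N(y)\ge S^\eta y)\le CS^{-b}.
\]
For the lower tail we may assume that $S\le v$ and that $S^{-\eta}$ is at most the constant $c$ of Lemma \ref{lem:N}. Now let $y=S^{\eta-1}v\in[S^\eta,n]$. If $\Psi(v)>y$, then $\hs(v)>N(y)$. Hence
\[
\p(\hs(v)\le v/S)\le\p(\Psi(v)\le y)+\p(N(y)\le cy)\le CS^{-a}+C\exp(-cS^\eta)\le CS^{-a}.\qedhere
\]
\end{proof}

\section{Lower bounds for arbitrary estimators}\label{sec:lower}

Throughout this section $\hs$ is any estimator, and the constants do not depend on it. We use the invariance of \eqref{eq:outcome} under relabeling \cite{CX}, as do the lower bounds of \cite{BGLS,BBJ}. Here we move a vertex across many time scales, and then use the fact that only $r$ vertices can have rank at most $r$.

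Let $2\le s<t\le n$ and $I\subseteq[s]$. For $v\in(s,t]$, define
\[
\mathcal E_v(I,t):=\{\pa(v)\in I,\text{ and }v\text{ has no child in }[t]\}.
\]

\begin{lemma}[Moving a vertex in time]\label{lem:move}
The measure $\mu(B):=\p\big(\mathcal E_v(I,t),\,\hs(v)\in B\big)$ is the same for all $v\in(s,t]$. Its total mass is $|\mu|=\p(\pa(t)\in I)$.
\end{lemma}
\begin{proof}
Let $\pi$ send $v$ to $t$, send $w$ to $w-1$ for $v<w\le t$, and fix all other labels. On $\mathcal E_v(I,t)$, no vertex of $(v,t]$ is a child of $v$. After relabeling by $\pi$, parents therefore still precede their children, and we obtain an outcome in $\mathcal E_t(I,t)$. Conversely, on $\mathcal E_t(I,t)$ all parents of $t$ lie in $[s]$, so relabeling by $\pi^{-1}$ gives an outcome in $\mathcal E_v(I,t)$. This bijection preserves probabilities by \eqref{eq:outcome}. By label invariance, it carries the law of the rank of $v$ to that of the rank of $t$. Finally, $\mathcal E_t(I,t)=\{\pa(t)\in I\}$.
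\end{proof}

\begin{lemma}\label{lem:pointwise}
For $3\le v<t\le n$ and $r>0$,
\begin{equation}\label{eq:two}
\p(\hs(v)>r)+\p(\hs(t)\le r)\ge c(v/t)^\kappa.
\end{equation}
If also $t\ge2v$, then
\begin{equation}\label{eq:crowd}
\p\big(\hs(v)\ge ct(v/t)^\kappa\big)\ge c(v/t)^\kappa.
\end{equation}
\end{lemma}
\begin{proof}
Take $s=v-1$ and $I=[s]$, so that $|\mu|\asymp(v/t)^\kappa$ by \eqref{eq:kernel}. The left side of \eqref{eq:two} is at least $\mu((r,\infty))+\mu((0,r])=|\mu|$. Since $\hs$ is a bijection,
\[
(t-s)\,\mu((0,r])\le\sum_{s<w\le t}\p(\hs(w)\le r)\le r.
\]
With $r=(t-s)|\mu|/2$ we get $\mu((r,\infty))\ge|\mu|/2$, which gives \eqref{eq:crowd}.
\end{proof}

If $\kappa<1$, then taking $v=3$ and varying $t$ in \eqref{eq:crowd} yields, for $n\ge6$,
\begin{equation}\label{eq:three}
\p(\hs(3)\ge r)\ge cr^{-\kappa/(1-\kappa)},\qquad1\le r\le cn^{1-\kappa}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:tails}(ii)]
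Suppose that \eqref{eq:tails} holds. If $a\ge1$, choose $\theta\in(\kappa/b,1-\kappa/a)$. Then \eqref{eq:two} with $v=3$, $t=n$ and $r=n^\theta$ gives $n^{-\theta b}+n^{-(1-\theta)a}\ge cn^{-\kappa}$, which fails for large $n$. If $a<1$, the hypothesis says that $\kappa<1$ and $b>\kappa/(1-\kappa)$, which contradicts \eqref{eq:three}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:moments}]
If $\kappa>p/(p+1)$, apply Theorem \ref{thm:tails}(i) with $a=1$ and $b$ slightly larger than $p$. Otherwise $\kappa/(1-\kappa)\le p$, and \eqref{eq:three} gives $\E[\hs(3)^p]\ge c\log n$ for large $n$. For $m=1$, the condition on $\kappa$ reads $\tau>p+2$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem \ref{thm:risk}]
For $3\le v\le n/2$, inequality \eqref{eq:two} with $t=2v$ and $r=3v/2$ gives $\E|\hs(v)-v|+\E|\hs(2v)-2v|\ge cv$. Summing over $v$,
\begin{equation}\label{eq:base}
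R_\alpha(\hs)\ge c\sum_{v\le n}v^{1-\alpha}.
\end{equation}
This proves the first row and the first column of the table, and allows us to assume that $n$ is large. Together with $\hs(v)\le|\hs(v)-v|+v$, it also gives
\begin{equation}\label{eq:equiv}
R_\alpha(\hs)\asymp\sum_{v\le n}v^{-\alpha}\,\E[\hs(v)].
\end{equation}
By \eqref{eq:crowd} with $t=n$, we have $\E[\hs(v)]\ge cn^{1-2\kappa}v^{2\kappa}$ for $3\le v\le n/2$. This proves the third row. For $\kappa=1/2$, \eqref{eq:three} gives $\E[\hs(3)]\ge c\log n$, which settles $\alpha>2$.

It remains to treat $\kappa=1/2$ and $\alpha=2$. Let $x\in[x_0,n]$, where $x_0$ is a large constant. For each integer $s\in[2,\sqrt x/2]$, put $t_s:=\lfloor x/s\rfloor\ge2s$. Let $\mu_s$ be the measure of Lemma \ref{lem:move} for $I=\{s\}$ and $t=t_s$. By \eqref{eq:kernel}, $|\mu_s|\asymp(st_s)^{-1/2}\asymp x^{-1/2}$. So there is a constant $c_0>0$ with
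\[
\sum_s(t_s-s)|\mu_s|\ge2r(x),\qquad\text{where}\quad r(x):=c_0\sqrt x\log x.
\]
For a given $v$, the events $\mathcal E_v(\{s\},t_s)$ are disjoint for different $s$. Therefore
\[
\sum_s(t_s-s)\,\mu_s\big((0,r(x)]\big)\le\sum_v\p\big(\hs(v)\le r(x)\big)\le r(x).
\]
Subtracting, and using $t_s\le x/s$, we obtain $\sum_ss^{-1}\mu_s((r(x),\infty))\ge r(x)/x$. By disjointness again,
\[
\sum_vv^{-2}\,\p\big(\hs(v)>r(x)\big)\ge\sum_s\sum_{s<v\le2s}v^{-2}\mu_s\big((r(x),\infty)\big)\ge\frac{r(x)}{4x}.
\]
We integrate against $r'(x)\,\mathrm dx$ and use $r'(x)\ge r(x)/(2x)$:
\[
\sum_vv^{-2}\,\E[\hs(v)]\ge\int_{x_0}^n\frac{r(x)^2}{8x^2}\,\mathrm dx=\frac{c_0^2}8\int_{x_0}^n\frac{(\log x)^2}x\,\mathrm dx\ge c(\log n)^3.
\]
By \eqref{eq:equiv}, this completes the proof.
\end{proof}

\begin{remark}[Recursive orderings]\label{rem:recursive}
For $m=1$, the order of $R_\alpha^*$ is unchanged if the estimate must be \emph{recursive}, meaning that every initial segment is connected. To see this, present the tree with uniformly permuted labels. By \eqref{eq:outcome}, the true order $\sigma$ is then uniform among its recursive orderings. The posterior probabilities $r_u$ of being the root satisfy $r_u/r_v=F/(1-F)$ for adjacent $u,v$, where $F$ is the fraction of vertices on the side of $u$ \cite{SZ,CX}.

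Hang the tree from a centroid, and let $\mathcal B$ be the set of vertices whose subtree has more than $n/3$ vertices. Let $w_v$ be the posterior mean of $\sigma(v)^{-\alpha}$, and let $\bar w_v$ be the maximum of $w$ over the subtree of $v$. For $v\notin\mathcal B$, the root lies $j$ generations below $v$ with posterior probability at most $2^{-j}r_v$. Unless the root lies strictly below $v$, vertex $v$ precedes its whole subtree. Hence $\bar w_v\le w_v+r_v\le2w_v$.

Let $\hs'$ list $\mathcal B$ first, by depth, and then the other vertices by decreasing $\bar w$, breaking ties by depth and then at random. This ordering is recursive. By the rearrangement inequality, any ordering $\hs$ satisfies
\[
\sum_v\hs'(v)w_v\le|\mathcal B|\sum_{j\le n}j^{-\alpha}+2\sum_v\hs(v)w_v.
\]
Also, $|\mathcal B|-1$ is at most the number of $u\ge2$ with $|\De(u)|>n/3$. The P\'olya urn bound $\E|\De(u)|^2\le C(n/u)^2$ gives $\E|\mathcal B|\le C$. Now \eqref{eq:base} and \eqref{eq:equiv} show that $R_\alpha(\hs')\le CR_\alpha(\hs)$.
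\end{remark}

\appendix
\section{Proofs of the technical lemmas}\label{sec:app}

We use repeatedly that $\Lambda_e\asymp t_e$ and $1/\Lambda_e=\chi/(mt_e)+O(t_e^{-2})$.

\begin{proof}[Proof of Lemma \ref{lem:pattern}]
Consider the process in which vertex $u$ enters with weight $\omega+h_u$, the slots of $H$ are skipped, and a free slot chooses a vertex proportionally to its weight and adds one to that weight. Its total weight before a free slot $e$ is
\[
\Lambda_e^H=\Lambda_e+|\{e'\in H:z_{e'}<t_e,\ e'>e\}|.
\]
An assignment of the free slots that chooses each $u$ exactly $d_u$ times has probability $\prod_u(\omega+h_u)_{d_u}/\prod_{e\notin H}\Lambda^H_e$ in this process. Since $(\omega)_{h_u+d_u}=(\omega)_{h_u}(\omega+h_u)_{d_u}$, this is proportional to \eqref{eq:outcome}. That proves (ii), and comparing the normalizations gives
\[
\p(H)=\prod_u(\omega)_{h_u}\prod_{e\in H}\frac1{\Lambda_e}\prod_{e\notin H}\frac{\Lambda^H_e}{\Lambda_e}.
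\]
The logarithm of the last product is
\[
\sum_{e'\in H}\ \sum_{e<e':\,t_e>z_{e'}}\frac1{\Lambda_e}+O(1)=\sum_{e'\in H}\chi\log\frac{t_{e'}}{z_{e'}}+O(1),
\]
which proves (i).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:decouple}]
We use the standard embedding in birth processes \cite{AGS,BH}. Let $Y_1,\dots,Y_n$ be independent processes started at $0$, where $Y_u$ jumps from $j$ to $j+1$ at rate $\omega+h_u+j$. Start $Y_1$ and $Y_2$ at time $T_1=T_2=0$. Successive jumps of the running processes fill the free slots in order, a jump of $Y_u$ giving the target $u$. For $u\ge3$, start $Y_u$ at the first time $T_u$ at which all free slots with $t_e\le u$ are filled. By Lemma \ref{lem:pattern}(ii), the resulting outcome has law $\p_H$, and
\[
D(u)=m+h_u+Y_u(T_n-T_u).
\]
The total jump rate before slot $e$ is the deterministic number $\Lambda_e^H$. So the times between jumps are independent exponential variables, and they are \emph{independent of the outcome}. We have $\E[T_u]=\chi\log u+O(1)$ and $\mathrm{Var}(T_n)=O(1)$. By Kolmogorov's inequality, there is a constant $A_0$ such that
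\[
\mathcal G:=\big\{|T_n-T_u-\chi\log(n/u)|\le A_0\text{ for all }u\in[n]\big\}
\]
has probability at least $1/2$. Define
\[
s_u^\pm:=\big(\chi\log(n/u)\pm A_0\big)\vee0,\qquad\zeta_u^\mp:=n\big(m+h_u+Y_u(s_u^\pm)\big)^{-1/\chi}.
\]
On $\mathcal G$ we have $\zeta^-\le\xi\le\zeta^+$. Since $\mathcal G$ is independent of $\xi$,
\[
\E_H[f(\xi)g(\xi)]\le2\,\E[f(\xi)g(\xi)\mathbf 1_{\mathcal G}]\le2\,\E[f(\zeta^-)g(\zeta^+)]\le2\,\E[f(\zeta^-)]\,\E[g(\zeta^+)].
\]
The last step is Harris' inequality: an increasing and a decreasing function of independent variables are negatively correlated. It applies because $\zeta^-$ and $\zeta^+$ are both non-decreasing in the independent holding times of the processes $Y_u$.

Each of $\zeta^\pm$ has independent coordinates, so it remains to compare marginals. With $w=\omega+h_u$, the variable $Y_u(s)$ is negative binomial:
\[
\p(Y_u(s)=j)=\frac{(w)_j}{j!}e^{-ws}(1-e^{-s})^j.
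\]
Thus $\E[(1+Y_u(s))^r]\le C_re^{rs}$ for $r>0$, and $\p(Y_u(s)\le x)\le C(1+x)^we^{-ws}$ for $x\ge0$. For $C_0$ large enough, these bounds give
\[
\p(\zeta_u^-\le y)\le\min(1,C_0y/u)^p\quad(y>0),\qquad\p(\zeta_u^+\ge y)\le\min(1,C_0u/y)^{\chi w}\quad(0<y\le n).
\]
Finally, $\zeta_u^+\le n$ and $\chi w=\kappa+\chi h_u\ge\kappa_u$. So $\zeta_u^-$ stochastically dominates $\xi_u^-$, and $\xi_u^+$ stochastically dominates $\zeta_u^+$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:desc}]
By Jensen's inequality it suffices to treat large $p$. Let $\De'(y)$ be the set of vertices with a directed path to $y$ that uses only free slots. On a path to $z$, consider the first edge that is not a free slot, if there is one. This shows that $\De(z)$ is covered by at most $h+2$ sets $\De'(y)$ with deterministic $y\ge z$: we take $y=z$, $y=2$ if $z=1$, and those $y=t_e>z$ with $e\in H$.

Fix $y$ and let $\pi_w:=\p_H(w\in\De'(y))$. This event depends only on the slots of vertices up to $w$. By Lemma \ref{lem:pattern}(ii), these slots are independent of the set of later slots that choose $w$, and hence of $\xi_w$. By Lemma \ref{lem:pattern}(i), a free slot of $u$ chooses $w$ with $\p_H$-probability at most $C_1w^{-\chi}u^{-\beta}$, where $C_1$ does not depend on $p$. So, for $u>y$,
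\[
\pi_u\le mC_1\sum_{y\le w<u}\pi_ww^{-\chi}u^{-\beta}.
\]
Let $Q:=\sum_{w=y}^n\pi_w(y/w)^p$. Since $\sum_{u>w}u^{-\beta-p}\le w^{\chi-p}/(p-\chi)$, we get $Q\le1+mC_1Q/(p-\chi)$. Thus $Q\le2$ for large $p$. By independence and \eqref{eq:marginals},
\[
\E_H\Big[\sum_{w\in\De'(y)}\xi_w^{-p}\Big]\le C\sum_w\pi_ww^{-p}\le2Cy^{-p}\le2Cz^{-p}.
\]
Summing over the values of $y$ completes the proof.
\end{proof}

{\small
\begin{thebibliography}{99}
\bibitem{ABF} L.~Addario-Berry, C.~Fontaine, R.~Khanfir, L.-R.~Langevin, and S.~T\^etu. Optimal root recovery for uniform attachment trees and $d$-regular growing trees. arXiv:2411.18614.
\bibitem{AGS} K.~B.~Athreya, A.~P.~Ghosh, and S.~Sethuraman. Growth of preferential attachment random graphs via continuous-time branching processes. arXiv:math/0701649.
\bibitem{BH} S.~Banerjee and X.~Huang. Degree centrality and root finding in growing random networks. \emph{Electron. J. Probab.} 28, 2023.
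\bibitem{BBJ} J.~B\"aumler, S.~Briend, and J.~Jorritsma. History estimation in random recursive trees: Pointwise approach via iterated Jordan centralities. arXiv:2606.24465.
\bibitem{BBCS} N.~Berger, C.~Borgs, J.~T.~Chayes, and A.~Saberi. Asymptotic behavior and distributional limits of preferential attachment graphs. \emph{Ann. Probab.} 42, 2014.
\bibitem{BGLS} S.~Briend, C.~Giraud, G.~Lugosi, and D.~Sulem. Estimating the history of a random recursive tree. arXiv:2403.09755.
\bibitem{BDL} S.~Bubeck, L.~Devroye, and G.~Lugosi. Finding Adam in random growing trees. \emph{Random Structures Algorithms} 50, 2017.
\bibitem{CCL} A.~Contat, N.~Curien, P.~Lacroix, E.~Lasalle, and V.~Rivoirard. Eve, Adam and the preferential attachment tree. arXiv:2303.04752.
\bibitem{CX} H.~Crane and M.~Xu. Inference on the history of a randomly growing tree. \emph{J. R. Stat. Soc. Ser. B} 83, 2021.
\bibitem{GS} A.~Garavaglia and C.~Stegehuis. Subgraphs in preferential attachment models. \emph{Adv. in Appl. Probab.} 51, 2019.
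\bibitem{MSGS} A.~Magner, J.~K.~Sreedharan, A.~Grama, and W.~Szpankowski. TIMES: Temporal information maximally extracted from structures. In \emph{Proceedings of the World Wide Web Conference}, 2018.
\bibitem{PRR} E.~Pek\"oz, A.~R\"ollin, and N.~Ross. Degree asymptotics with rates for preferential attachment random graphs. \emph{Ann. Appl. Probab.} 23, 2013.
\bibitem{SZ} D.~Shah and T.~Zaman. Rumors in a network: Who's the culprit? \emph{IEEE Trans. Inform. Theory} 57, 2011.
\bibitem{SMGS} J.~K.~Sreedharan, A.~Magner, A.~Grama, and W.~Szpankowski. Inferring temporal information from a snapshot of a dynamic network. \emph{Sci. Rep.} 9, 2019.
\bibitem{Young} J.-G.~Young, G.~St-Onge, E.~Laurence, C.~Murphy, L.~H\'ebert-Dufresne, and P.~Desrosiers. Phase transition in the recoverability of network history. \emph{Phys. Rev. X} 9, 2019.
\end{thebibliography}
}

\end{document}
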